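# The Malvenuto–Reutenauer algebra from irreducible representations of p-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard and Thiem realized the Hopf algebra FQSym on the supercharacters of a tower of $p$-groups. Their operations involve fractional weights, an auxiliary character and a combinatorially defined involution. We realize FQSym over $\mathbb Z$ by irreducible representations of unitriangular groups, using only Harish-Chandra induction and restriction. The Hopf axiom and self-duality become isomorphisms of functors. We prove that no complete supercharacter theory, on any finite groups, realizes the fundamental basis with such functors. When weights are allowed, we determine exactly which Hopf algebras with a positive basis arise from supercharacter theories.

## 1. Introduction

### Conventions

Representations are complex and finite-dimensional, and $[n]=\{1,\dots,n\}$. The Hopf algebra FQSym has basis $F_w$, for $w\in\bigsqcup_n S_n$, with
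$$F_uF_v=\sum_{w\in \mathrm{Sh}(u,v)}F_w,\qquad \Delta F_w=\sum_m F_{w_{\le m}}\otimes F_{w_{>m}}.$$
Here $\mathrm{Sh}(u,v)$ is the set of shifted shuffles, and $w_{\le m}$, $w_{>m}$ are the standardized prefix and suffix. The $r$-coloured version [NT1] has the same formulas, with each letter carrying one of $r$ colours.

A *supercharacter theory* of a finite group $G$ [DI] partitions $\mathrm{Irr}(G)$ into blocks $X_b$, and partitions $G$ into equally many superclasses, one of which is $\{1\}$. Each $\chi^b=\sum_{\psi\in X_b}\psi(1)\psi$ is required to be constant on superclasses. The $\chi^b$ form a basis of the superclass functions, so the trivial character $\mathbf 1$ is one of them. Put $\hat\chi^b=\chi^b/\chi^b(1)$.

A subgroup $P\le G$ with a surjection $P\to L$ defines *Harish-Chandra induction* $\mathrm{Ind}_P^G\mathrm{Inf}_L^P$ and its adjoint, *Harish-Chandra restriction* $\mathrm{Def}^P_L\mathrm{Res}^G_P$. Deflation takes invariants under the kernel of $P\to L$. A *weighted* induction (or restriction) is a nonempty finite linear combination of such inductions (or restrictions) with positive real coefficients.

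### Previous results

The best previous result on FQSym known to me is the following.

**Theorem (Aliniaeifard–Thiem [AT1, §4]).** *The additive groups $\mathfrak{ut}_n$ of strictly upper triangular matrices over $\mathbb F_q$ have supercharacter theories indexed by $S_n$, and operations on their superclass functions, for which $\chi^w\mapsto F_w$ is a Hopf isomorphism $\mathrm{scf}(\mathfrak{ut})\to\mathrm{FQSym}$.*

Their coproduct is a sum of restrictions twisted by a normalized character. Their product is its adjoint, combined with the operator $\star:\chi^w\mapsto\hat\chi^{w^{-1}}$. Neither this adjoint nor $\star$ sends characters to characters. The Hopf axiom is deduced by comparing structure constants. The authors leave open an algebraic proof of the axiom and a representation-theoretic interpretation of $\star$.

Supercharacter realizations have also been found, case by case, for NCSym [A+], NSym [AT2] and QSym [JO]. Gagnon [Ga] made the class functions of the unitriangular groups into a Hopf algebra using inflation and Harish-Chandra restriction.

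### New results

Let $U_n$ be the group of $n\times n$ upper unitriangular matrices over $\mathbb F_q$. For $J\subseteq[n]$, the stabilizer $U^J\le U_n$ of the coordinate subspace $V_J$ maps onto $U_{|J|}\times U_{n-|J|}$ by taking principal submatrices. Let $\mathsf I_J$ and $\mathsf R_J$ be the associated Harish-Chandra functors.

Write elements of $U_{2n}$ as $\begin{pmatrix}h&z\\0&g\end{pmatrix}$, so that $U_{2n}=M_n(\mathbb F_q)\rtimes(U_n\times U_n)$. Fix a nontrivial additive character $\vartheta$ of $\mathbb F_q$. Every $U_{2n}$-module decomposes as $E=\bigoplus_{x\in M_n}E_x$, where $z\in M_n$ acts on $E_x$ by $\vartheta(\operatorname{tr}xz)$. Let $\mathcal C_n$ be the category of modules with $E_x=0$ for all singular $x$. It is a direct summand of $\mathrm{Rep}(U_{2n})$.

For $N=m+n$, define
$$\mu_{m,n}=\bigoplus_{S\subseteq[N],\,|S|=m}\mathsf I_{S\cup(N+[m])},\qquad \Delta_{m,n}=\bigoplus_{T\subseteq[N],\,|T|=m}\mathsf R_{[m]\cup(N+T)}.$$
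These are exact functors between $\mathrm{Rep}(U_{2m}\times U_{2n})$ and $\mathrm{Rep}(U_{2N})$.

**Theorem A.** *Let $q$ be any prime power.*

1. *The functors $\mu$ and $\Delta$ preserve the categories $\mathcal C_n$. On them they are associative and coassociative up to natural isomorphism, and*
$$\Delta_{k,l}\,\mu_{m,n}\cong\bigoplus_{\substack{a+b=m,\ c+d=n\\ a+c=k,\ b+d=l}}(\mu_{a,c}\boxtimes\mu_{b,d})\circ\mathrm{swap}_{23}\circ(\Delta_{a,b}\boxtimes\Delta_{c,d}).$$
2. *There are exact involutions $\sigma$ of the $\mathcal C_n$ such that $\sigma\mu(\sigma\boxtimes\sigma)$ is adjoint to $\Delta$. Hence $\mathcal H=\bigoplus_nK_0(\mathcal C_n)$ is a self-dual Hopf algebra over $\mathbb Z$.*
3. *There are pairwise non-isomorphic irreducible modules $L_w\in\mathcal C_n$, for $w\in S_n$, with*
$$\mu_{m,n}(L_u\boxtimes L_v)\cong\bigoplus_{w\in\mathrm{Sh}(u,v)}L_w,\qquad \Delta_{m,n}L_w\cong L_{w_{\le m}}\boxtimes L_{w_{>m}},\qquad \sigma L_w\cong L_{w^{-1}}.$$
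*So direct sums of the $L_w$ categorify FQSym with its fundamental basis and its self-duality.*
4. *The $(q-1)$-coloured FQSym is likewise a Hopf subalgebra of $\mathcal H$ spanned by irreducible modules. Exact functors also embed Gagnon's Hopf algebra in $\mathbb C\otimes\mathcal H$.*

The $L_w$ do not form a complete supercharacter theory. If one wants a complete theory, ordinary functors already suffice on the spaces of [AT1], at the price of a different basis.

**Theorem B.** *The space $\mathrm{scf}(\mathfrak{ut})$ of [AT1] has a Hopf structure whose product is an inflation and whose coproduct is a sum of Harish-Chandra restrictions. It is isomorphic to FQSym by $M\mapsto\sum_w\dim(M^{\mathfrak u_w})F_w$, for explicit subgroups $\mathfrak u_w$.*

The features of Theorems A and B cannot be combined. Call a map of class functions a *biset operation* if it is a finite sum of composites of induction, restriction, inflation, deflation and transport along isomorphisms.

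**Theorem C.** *For $n=1,2,3$, let $G_n$ be any finite group with a supercharacter theory indexed by $S_n$. Identify each $F_w$ with any nonzero multiple of $\chi^w$. Then the products and coproducts of FQSym in degrees at most $3$ are not all given by biset operations.*

So some departure from ordinary functors is forced in the setting of [AT1]. Our last theorem shows that weights and rescaling suffice, and it extends the existence statement of [AT1] to a classification.

A *based Hopf algebra* is a graded connected real Hopf algebra $H$ with a nonempty finite basis $B_n$ of each $H_n$, where $B_0=\{1\}$, such that
$$uv=\sum_w c_{uv}^w\,w,\qquad \Delta w=\sum_{u,v} d_{uv}^w\,u\otimes v,\qquad c_{uv}^w,\ d_{uv}^w\ge0.$$
A *weighted realization* consists of finite groups $G_n$, supercharacter theories indexed by $B_n$, and numbers $s_b,t_b>0$, such that in all positive bidegrees:

- the product, transported by $b\mapsto t_b\chi^b$, is a weighted induction from $G_m\times G_n$ to $G_{m+n}$;
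- the coproduct, transported by $b\mapsto s_b\chi^b$, is a weighted restriction from $G_{m+n}$ to $G_m\times G_n$.

Two normalizations, $\chi^w$ and $\hat\chi^w$, are also used in [AT1].

**Theorem D.** *A based Hopf algebra $H$ has a weighted realization if and only if both of the following hold.*

*(i) $H$ and its graded dual each have an algebra homomorphism to $\mathbb R$ that is positive on every basis element.*

*(ii) There are $e_n\in B_n$ such that, for $u\in B_m$ and $v\in B_n$, each of $c_{uv}^{e_{m+n}}$ and $d_{uv}^{e_{m+n}}$ is nonzero exactly when $(u,v)=(e_m,e_n)$.*

*In that case, for every prime $p$, the $G_n$ can be chosen to be elementary abelian $p$-groups.*

*For FQSym one can further arrange that $\chi^{w^{-1}}=\chi^w\circ\tau$ for an automorphism $\tau$ of $G_n$. Under $F_w\mapsto\chi^w$, the coproduct is then a weighted restriction $R$, and the product is $\star^{-1}R^*(\star\otimes\star)$, where $R^*$ is the adjoint of $R$.*

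The last statement has the form of the theorem of [AT1], but it needs no twisting character, and inversion comes from a group automorphism. Theorem D also applies to the Loday–Ronco algebra, the Poirier–Reutenauer algebra and WQSym (§5.4). The groups it produces are very large.

## 2. Proof of Theorem A

The idea is to replace a permutation, viewed as a pair of linear orders as in [AM], by a pair of flags. We use pullback and pushforward along functors of groupoids, as in the theory of Hall algebras [Dy].

### 2.1. Groupoids

A representation of an essentially finite groupoid is a functor to finite-dimensional vector spaces. For a functor $g:\mathcal X\to\mathcal Z$, the pullback $g^*$ has a right adjoint $g_*$, which takes global sections over homotopy fibres. Write $g_x:\mathrm{Aut}(x)\to\mathrm{Aut}(gx)$ for the induced map.

If $g$ is full, the homotopy fibre over $z$ has one component for each isomorphism class $[x]$ with $gx\cong z$, and that component has automorphism group $\ker g_x$. Hence
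$$(g_*E)(z)\cong\bigoplus_{[x]:\,gx\cong z}E(x)^{\ker g_x}.\tag{1}$$

**Lemma 1.** *Let $f:\mathcal X\to\mathcal Y$, $g:\mathcal X\to\mathcal Z$, $j:\mathcal Y\to\mathcal W$ and $h:\mathcal Z\to\mathcal W$ satisfy $jf\cong hg$, with $g$ and $j$ full. Suppose that*

*(a) for each $z$, $f$ induces a bijection $\{[x]:gx\cong z\}\to\{[y]:jy\cong hz\}$;*

*(b) for each $x$, $f_x$ maps $\ker g_x$ onto $\ker j_{fx}$.*

*Then $h^*j_*\cong g_*f^*$.*

*Proof.* Restriction of sections along the map of homotopy fibres is a natural transformation $h^*j_*\to g_*f^*$. By (1) and (a), at $z$ it is the direct sum of the inclusions $E(fx)^{\ker j_{fx}}\subseteq E(fx)^{f_x(\ker g_x)}$. These are equalities by (b). ∎

### 2.2. Pairs of flags

A *framed flag* in an $\mathbb F_q$-space is a complete flag $\mathcal F$ together with a nonzero vector in each $\mathcal F_i/\mathcal F_{i-1}$. It induces framed flags on subspaces and quotients. The stabilizer of the standard framed flag $\mathcal F^{\rm st}$ of $\mathbb F_q^n$ is $U_n$.

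Let $\mathcal X_n$ be the groupoid of triples $(V,\mathcal F,\mathcal F')$, where $\dim V=n$ and $\mathcal F,\mathcal F'$ are framed flags in $V$. Define functors $\mathcal X_{m+n}\to\mathcal X_m\times\mathcal X_n$ by
$$\mathrm{cut}_m(V)=(\mathcal F_m,\ V/\mathcal F_m),\qquad \mathrm{cut}'_m(V)=(\mathcal F'_m,\ V/\mathcal F'_m),$$
where each space carries both induced flags.

In a $U_{2n}$-module, $\mathrm{diag}(h,g)$ maps $E_x$ to $E_{gxh^{-1}}$. So $\mathcal C_n$ is the category of representations of the action groupoid $GL_n/\!/(U_n\times U_n)$. This groupoid is equivalent to $\mathcal X_n$ by $x\mapsto(\mathbb F_q^n,\mathcal F^{\rm st},x^{-1}\mathcal F^{\rm st})$. We identify $\mathcal C_n$ with $\mathrm{Rep}(\mathcal X_n)$.

**Lemma 2.** *The functors $\mu$ and $\Delta$ preserve the categories $\mathcal C_n$. On them, $\Delta_{m,n}\cong(\mathrm{cut}_m)_*$ and $\mu_{m,n}\cong(\mathrm{cut}'_m)^*$.*

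*Proof.* Let $S,T\subseteq[N]$ have size $m$, and put $J=S\cup(N+T)$. Then
$$U^J=\{z:zV_T\subseteq V_S\}\rtimes(U^S\times U^T).$$
The kernel of $U^J\to U_{2m}\times U_{2n}$ is $Z\rtimes(K^S\times K^T)$. Here $K^S=\ker(U^S\to U_m\times U_n)$, and $Z$ is spanned by the matrix units $e_{ij}$ with $i\in S$, $j\notin T$.

The character indexed by $x$ is trivial on $Z$ exactly when $xV_S\subseteq V_T$. Such an $x$ induces matrices $x_1,x_2$ on the subspaces and the quotients. If $zV_T\subseteq V_S$, then $z$ similarly induces $z_1,z_2$, and $\operatorname{tr}xz=\operatorname{tr}x_1z_1+\operatorname{tr}x_2z_2$. Therefore
$$(\mathsf R_JE)_{(x_1,x_2)}=\Big(\bigoplus_{x\text{ inducing }(x_1,x_2)}E_x\Big)^{K^S\times K^T}.\tag{2}$$
The matrix $x$ is invertible if and only if $x_1$ and $x_2$ are. So $\mathsf R_J$ preserves both the summands $\mathcal C$ and their complements. Its adjoint $\mathsf I_J$ then does too.

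By (2), on $\mathcal C_N$ the functor $\mathsf R_J$ is restriction to the groupoid
$$\mathcal X_{S,T}=\{x\in GL_N:xV_S=V_T\}/\!/(U^S\times U^T),$$
followed by pushforward along $x\mapsto(x_1,x_2)$.

Take $S=[m]$, so that $U^S=U_N$. The $V_T$ represent the $U_N$-orbits on $m$-dimensional subspaces, and their stabilizers are the $U^T$. Applying this to the subspace $xV_{[m]}$ gives $\bigsqcup_T\mathcal X_{[m],T}\simeq\mathcal X_N$. Under this equivalence, $x\mapsto(x_1,x_2)$ is $\mathrm{cut}_m$. This proves the formula for $\Delta$.

Symmetrically, $\bigoplus_S\mathsf R_{S\cup(N+[m])}\cong(\mathrm{cut}'_m)_*$. Taking left adjoints gives the formula for $\mu$. ∎

By the Bruhat decomposition, each double coset in $U_n\backslash GL_n/U_n$ contains a unique monomial matrix. So each object of $\mathcal X_n$ has a basis $v_1,\dots,v_n$ such that

- $\mathcal F$ is given by the ordered basis $v_1,\dots,v_n$;
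- $\mathcal F'$ is given by the vectors $\lambda_iv_i$, listed in order of increasing $w(i)$.

Here $w\in S_n$ and $\lambda\in(\mathbb F_q^\times)^n$ are uniquely determined. Thus isomorphism classes correspond to coloured permutations. In this basis the automorphism group is
$$1+\mathrm{span}\{e_{ij}:\ i<j,\ w(i)<w(j)\}.\tag{3}$$

The functor $\mathrm{cut}_m$ splits the basis according to whether $i\le m$. The functor $\mathrm{cut}'_m$ splits it according to whether $w(i)\le m$. On automorphisms, each deletes the matrix entries between the two parts. By (3), both functors are full.

### 2.3. The four assertions

**(1)** Cutting one flag at two places gives canonically isomorphic results in either order. With Lemma 2, this gives associativity and coassociativity.

Let $N=m+n=k+l$, and put $W=\mathcal F_k$ and $W'=\mathcal F'_m$. Split $\mathcal X_N$ into the subgroupoids $\mathcal X_N^a$ on which $\dim(W\cap W')=a$. The value of $a$ determines $b,c,d$. We apply Lemma 1 on $\mathcal X_N^a$ with
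$$f=\mathrm{cut}'_m,\quad g=\mathrm{cut}_k,\quad j=\mathrm{cut}_a\times\mathrm{cut}_c,\quad h=\mathrm{swap}_{23}\circ(\mathrm{cut}'_a\times\mathrm{cut}'_b).$$
The composite $jf$ sends $V$ to
$$\big(W\cap W',\ \ W'/(W\cap W'),\ \ (W+W')/W',\ \ V/(W+W')\big).$$
The composite $hg$ has the same outer terms, and has $(W+W')/W$ and $W/(W\cap W')$ in the middle. The canonical isomorphisms between these spaces preserve both framed flags, because each space has a subset of the $v_i$ as a basis. So $jf\cong hg$.

For (a), fix coloured permutations $y_1,y_2$ of sizes $k,l$, and a pair $(u,v)$ with $j(u,v)=h(y_1,y_2)$. In the concatenation of $y_1$ and $y_2$, mark the positions of the $a$ smallest letters of $y_1$ and the $b$ smallest letters of $y_2$. Write $u$ in the marked positions, and write $v$, shifted by $m$, in the others. The result is the unique class in $\mathcal X_N^a$ that maps to both $(y_1,y_2)$ and $(u,v)$.

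For (b), by (3) the free entries of $\ker g_x$ are the pairs $(i,i')$ with $i\le k<i'$ and $w(i)<w(i')$. The functor $f$ keeps those for which $w(i)$ and $w(i')$ are both at most $m$ or both greater than $m$. These are exactly the free entries of $\ker j_{fx}$.

Summing the isomorphisms $g_*f^*\cong h^*j_*$ over $a$ proves (1). Thus $\mathcal H$ is a graded connected bialgebra, and hence a Hopf algebra.

**(2)** Let $\sigma$ be induced by exchanging $\mathcal F$ and $\mathcal F'$. This exchanges $\mathrm{cut}_m$ and $\mathrm{cut}'_m$. So $\sigma\mu_{m,n}(\sigma\boxtimes\sigma)\cong\mathrm{cut}_m^*$, which is left adjoint to $\Delta_{m,n}$. The form $\dim\mathrm{Hom}(\sigma E,E')$ is therefore a symmetric unimodular Hopf pairing.

**(3)** For a coloured permutation $w$, let $L_w$ be the trivial one-dimensional representation of the component $w$ of $\mathcal X_n$, extended by zero. It is a simple object, so it is an irreducible $U_{2n}$-module. Different $w$ give non-isomorphic modules.

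Formula (1) gives $(\mathrm{cut}_m)_*L_w\cong L_{w_{\le m}}\boxtimes L_{w_{>m}}$. The pullback $(\mathrm{cut}'_m)^*(L_u\boxtimes L_v)$ is the sum of the $L_w$ with $\mathrm{cut}'_m(w)=(u,v)$. These $w$ are the shifted shuffles of $u$ and $v$. When all colours equal $1$, exchanging the flags replaces $w$ by $w^{-1}$. This proves (3) and the first half of (4).

**(4)** Gagnon's Hopf algebra is $\bigoplus_n\mathbb C\otimes K_0(\mathrm{Rep}\,U_n)$, with product the inflation $\mathsf I_{[m]}$ and coproduct $\sum_T\mathsf R_T$. Identify $\mathrm{Rep}\,U_n$ with the representations of the groupoid of pairs $(V,\mathcal F')$, and let $\varphi$ be the functor on $\mathcal X_n$ that forgets $\mathcal F$.

Inflation is pullback along $(V,\mathcal F')\mapsto(\mathcal F'_m,V/\mathcal F'_m)$. So $\varphi^*$ preserves products.

Let $\mathcal Y$ be the groupoid of triples $(V,\mathcal F',W)$ with $W$ an $m$-dimensional subspace. Its components are indexed by the sets $T$, with automorphism groups $U^T$. So Gagnon's coproduct is pullback to $\mathcal Y$ followed by pushforward along $j:(V,\mathcal F',W)\mapsto(W,V/W)$.

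Apply Lemma 1 with $f(V,\mathcal F,\mathcal F')=(V,\mathcal F',\mathcal F_m)$, $g=\mathrm{cut}_m$ and $h=\varphi\times\varphi$. Condition (a) holds because, given $w_{\le m}$ and $w_{>m}$, choosing $w$ amounts to choosing the set $T$ of its first $m$ letters. Condition (b) holds because both kernels consist of all automorphisms of $(V,\mathcal F')$ that are trivial on $W$ and on $V/W$. So $\varphi^*$ preserves coproducts.

Finally, $\varphi^*$ is injective on $K_0$, since the component of the identity permutation has automorphism group $U_n$. ∎

## 3. Proof of Theorem B

Reversing the above-diagonal entries of each row is an automorphism of the additive group $\mathfrak{ut}_n$, and we work in the resulting coordinates. The permutation-character basis of $\mathrm{scf}(\mathfrak{ut}_n)$ from [AT1, §§3, 5] then has the following description.

For a sequence $c$ with $i\le c_i\le n$, let $\Gamma_c$ be the graph on $[n]$ whose edges are the pairs $(i,j)$ with $i<j\le c_i$. For a graph $\Gamma$, let $\rho_\Gamma$ be the tensor product, over the coordinates $i<j$, of the regular character of $\mathbb F_q^+$ at edges and the trivial character at non-edges. The basis consists of the $n!$ characters $\rho_{\Gamma_c}$. The graphs $\Gamma_c$ are closed under shifted disjoint union and under taking standardized induced subgraphs.

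Define the product as inflation along the block-diagonal projection $\mathfrak{ut}_{m+n}\to\mathfrak{ut}_m\times\mathfrak{ut}_n$. For $J\subseteq[n]$, the subgroup $\{x:x_{ij}=0\text{ for }i\notin J,\ j\in J\}$ maps onto $\mathfrak{ut}_{|J|}\times\mathfrak{ut}_{n-|J|}$ by principal submatrices. Define $\Delta$ as the sum of the corresponding Harish-Chandra restrictions. Computing one coordinate at a time gives
$$\rho_\Gamma\cdot\rho_{\Gamma'}=\rho_{\Gamma\sqcup\Gamma'},\qquad \Delta\rho_\Gamma=\sum_Jq^{r(J)}\rho_{\Gamma|J}\otimes\rho_{\Gamma|J^c},$$
where $r(J)$ counts the edges $i<j$ with $i\notin J$ and $j\in J$. So both operations preserve $\mathrm{scf}(\mathfrak{ut})$.

Let $\mathfrak u_w$ be spanned by the $e_{ij}$, $i<j$, such that $i$ precedes $j$ in the word $w$. Put $\mathrm{ch}(M)=\sum_w\dim(M^{\mathfrak u_w})F_w$ and extend linearly. Then
$$\mathrm{ch}(\rho_\Gamma)=\sum_wq^{\mathrm{inv}_\Gamma(w)}F_w,$$
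where $\mathrm{inv}_\Gamma(w)$ counts the edges $i<j$ with $j$ preceding $i$. Up to conventions, the graph operations above are those of Guay-Paquet [GP], and for Dyck graphs these sums are the noncommutative LLT polynomials of [NT2]. The main point here is bijectivity.

If $w\in\mathrm{Sh}(u,v)$, then $\mathrm{inv}_{\Gamma\sqcup\Gamma'}(w)=\mathrm{inv}_\Gamma(u)+\mathrm{inv}_{\Gamma'}(v)$. If $J$ is the set of the first $m$ letters of $w$, then
$$\mathrm{inv}_\Gamma(w)=r(J)+\mathrm{inv}_{\Gamma|J}(w_{\le m})+\mathrm{inv}_{\Gamma|J^c}(w_{>m}).$$
So $\mathrm{ch}$ preserves products and coproducts. It remains to show that the $n!$ functions $\phi_c(w)=q^{\mathrm{inv}_{\Gamma_c}(w)}$ are linearly independent. We use induction on $n$.

Write $c=(c_1,c')$. Encode $w$ by the word $w'$ obtained by deleting $1$, together with the position $t$ of $1$. Then
$$\phi_c(w)=g^{w'}_{c_1}(t)\,\phi_{c'}(w'),\qquad g^{w'}_s(t)=q^{\#\{j\,:\ 2\le j\le s,\ j\text{ precedes }1\}}.$$

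For fixed $w'$, the functions $g^{w'}_1=1,g^{w'}_2,\dots,g^{w'}_n$ are independent. Indeed, for $s\ge2$, moving the letter $1$ across the letter $s$ changes $g_s^{w'}$ and changes no $g_{s'}^{w'}$ with $s'<s$. So $g_s^{w'}$ is not in the span of its predecessors.

A relation $\sum_c a_c\phi_c=0$ therefore gives $\sum_{c'}a_{(s,c')}\phi_{c'}(w')=0$ for all $s$ and $w'$. By induction, all $a_c$ vanish. ∎

## 4. Proof of Theorem C

By [Bo, §2.3], biset operations are closed under adjoints and preserve permutation characters. Each is a sum of terms of the form
$$\mathrm{Ind}_P^G\ \mathrm{Inf}_{P/K}^P\ \mathrm{Iso}\ \mathrm{Def}\ \mathrm{Res}.\tag{4}$$
A term (4) has three properties that we use.

- It sends $\mathbf 1$ to $\mathrm{Ind}_P^G\mathbf 1$. So an operation $T$ has exactly $\langle T\mathbf 1,\mathbf 1\rangle$ terms.
- It sends the regular character to a positive multiple of $\mathrm{Ind}_K^G\mathbf 1$.
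- It sends a linear character either to zero or to a character of degree $[G:P]$.

Suppose that the functions $f_w=c_w\chi^w$ realize FQSym by biset operations. The group $G_1$ has only one superclass, so it is trivial. Rescaling degree $n$ by $c_1^{-n}$, we may assume $f_1=\mathbf 1$.

**Step 1: normalizations.** The sum $\sum_{w\in S_n}f_w$ is the $n$-fold product of $f_1$, so it is a permutation character. The $f_w$ have disjoint sets of constituents, so each $f_w$ is a character.

The iterated coproduct sends each $f_w$ to $1$ and sends $\mathbf 1$ to an integer. So in each degree the $f_w$ proportional to $\mathbf 1$ equals $\mathbf 1$.

In degree two we now have $f_{12}+f_{21}=\mathbf 1+c(\mathrm{reg}-\mathbf 1)$ with $c>0$. Its value $1-c$ at a nonidentity element is a nonnegative integer, so $c=1$. Thus $\{f_{12},f_{21}\}=\{\mathbf 1,\mathrm{reg}-\mathbf 1\}$.

**Step 2: $c_{123}=c_{321}$.** The map $\Delta_{1,1}$ is the inner product with a character of $G_2$. It sends $\mathbf 1$ to $1$ and $\mathrm{reg}$ to $2$. So that character is $\mathbf 1+\varepsilon$, with $\varepsilon$ linear and nontrivial.

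Let $T$ be the adjoint of $\Delta_{2,1}$. Since $\Delta_{2,1}f_w=f_{w_{\le2}}$, the pair $(\langle f_w,T\mathbf 1\rangle,\langle f_w,T\varepsilon\rangle)$ is $(1,0)$ on one of the sets $\{w:w(1)<w(2)\}$, $\{w:w(1)>w(2)\}$, and is $(0,1)$ on the other. In particular $T\ne0$ and $\langle\mathbf 1,T\mathbf 1\rangle\le1$, so $T$ has exactly one term. Since $T\varepsilon\neq0$, the characters $T\mathbf 1$ and $T\varepsilon$ have the same degree.

Because $\langle f_w,T(\mathbf 1+\varepsilon)\rangle=1$ for every $w$, we have $T(\mathbf 1+\varepsilon)=\sum_w\psi_w$, where $\psi_w$ is irreducible and occurs exactly once in $f_w$. Its degree is therefore $d_w=1/c_w$. Comparing the degrees of $T\mathbf 1$ and $T\varepsilon$ gives
$$d_{123}+d_{132}+d_{231}=d_{213}+d_{312}+d_{321}.$$
The same argument for $\Delta_{1,2}$ gives
$$d_{123}+d_{213}+d_{312}=d_{132}+d_{231}+d_{321}.$$
Adding these equations gives $d_{123}=d_{321}$.

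**Step 3: two subgroups.** Put $G=G_3$, $\alpha=\mu_{2,1}(\mathbf 1)$ and $\beta=\mu_{1,2}(\mathbf 1)$. Each of $\alpha,\beta$ is a sum of three $f_w$. Whichever of $f_{12},f_{21}$ is trivial, exactly one $f_w$ occurs in both sums and exactly one occurs in neither. These two are $f_{123}$ and $f_{321}$, in some order.

Both $\alpha$ and $\beta$ are permutation characters, so their common term is $\mathbf 1$. Call the missing term $\gamma$. By Step 2, $\gamma$ contains each of its constituents $\psi$ exactly $\psi(1)$ times. Write
$$\alpha=\mathbf 1+a_1+a_2,\qquad\beta=\mathbf 1+b_1+b_2,\qquad\pi=\sum_{w\in S_3}f_w=\alpha+\beta-\mathbf 1+\gamma.$$

The operation $\mu_{2,1}$ has one term, and $\pi=\mu_{2,1}(\mathrm{reg})$ contains $\mathbf 1$ once. So there are subgroups $K\trianglelefteq P\le G$ with $\alpha=\mathrm{Ind}_P^G\mathbf 1$ and $\pi=\mathrm{Ind}_K^G\mathbf 1$. Identify characters with modules. Frobenius reciprocity shows that
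$$K\text{ acts trivially on }\gamma,\qquad\gamma^P=0,\qquad\alpha^K=\alpha^P.\tag{5}$$
The same holds for $\beta$, with subgroups $K'\trianglelefteq P'$.

**Step 4: $P$ and $P'$ are normal.** Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ collects the constituents that are trivial on $\ker\gamma$. Write $\beta=\beta_0+\beta_1$ in the same way. By (5), $K$ acts trivially on $\alpha_0$, and hence so does $P$. Therefore $\alpha_0(1)=\langle\alpha_0,\alpha\rangle=\langle\alpha_0,\alpha_0\rangle$.

Put $C=\gamma(1)$. In the rest of this section, products of characters are pointwise. By (5),
$$\langle\gamma\alpha,\pi\rangle=\dim(\gamma\otimes\alpha)^K=C\langle\alpha,\alpha\rangle,\qquad \langle\gamma\alpha,\alpha\rangle=\dim(\gamma\otimes\alpha^K)^P=0.$$
It follows that
$$C\langle\alpha,\alpha\rangle=\langle\gamma\alpha,\beta\rangle+\langle\gamma\alpha,\gamma\rangle.\tag{6}$$

We bound the two terms. Since $\langle\alpha,\beta\rangle=1$, the permutation character $\alpha\beta$ is transitive, so it is contained in the regular character. Thus $\langle\gamma\alpha,\beta\rangle=\langle\gamma,\alpha\beta\rangle\le C$.

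Next, $\langle\gamma\alpha_1,\gamma\rangle=\langle\alpha_1,\bar\gamma\gamma\rangle=0$. The number $\langle\gamma\alpha_0,\gamma\rangle$ is the degree of the part of $\gamma\alpha_0$ whose constituents occur in $\gamma$. So it is at most $C\alpha_0(1)=C\langle\alpha_0,\alpha_0\rangle$. Now (6) gives
$$\langle\alpha_1,\alpha_1\rangle\le1,\quad\text{with strict inequality if }\gamma\alpha_0\text{ has a constituent outside }\gamma.\tag{7}$$

The character $\alpha$ has at least two distinct nontrivial constituents. By (7), $\alpha_0$ has a nontrivial constituent $x$. Likewise $\beta_0$ has a nontrivial constituent $y$.

The group $P$ acts trivially on $x$, and $y^P=0$, so $(\bar x\otimes y)^P=0$. Symmetrically, $(\bar x\otimes y)^{P'}=0$. So no constituent of $\bar xy$ occurs in $\alpha$ or $\beta$, and all of them occur in $\gamma$. Hence $\langle\gamma x,y\rangle=\langle\gamma,\bar xy\rangle>0$.

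Since $y$ does not occur in $\gamma$, the inequality (7) is strict, and $\alpha_1=0$. Thus $P$ acts trivially on $\mathrm{Ind}_P^G\mathbf 1$, which means that $P$ is normal. By symmetry, so is $P'$.

**Step 5: the contradiction.** Since $\langle\alpha,\beta\rangle=1$, we have $G=PP'$. So $G\to G/P\times G/P'$ is surjective. The functions $\mathbf 1,a_1,a_2$ factor through $G/P$ and are independent. The functions $\mathbf 1,b_1,b_2$ factor through $G/P'$ and are independent. Their nine pairwise products are therefore independent on $G$. But these products are superclass functions, and $G$ has only six superclasses. ∎

## 5. Proof of Theorem D

### 5.1. Necessity

Let $e_n$ index the trivial character. A weighted restriction sends $\mathbf 1$ to a positive multiple of $\mathbf 1$. This gives (ii) for the coproduct and, by adjointness, for the product.

A weighted induction multiplies all degrees by one positive constant. So the linear form $z(b)=t_b\chi^b(1)$ satisfies $z(uv)=\delta_{m,n}z(u)z(v)$ on $H_m\times H_n$, with $\delta_{m,n}>0$. Fix $x\in B_1$. Then $z(x^n)>0$ and $\delta_{m,n}=z(x^{m+n})/\big(z(x^m)z(x^n)\big)$. So $b\mapsto z(b)/z(x^{\deg b})$, together with $1\mapsto1$, is a positive algebra homomorphism.

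A weighted restriction sends the regular character $\sum_b\chi^b$ to a positive multiple of the regular character. So the form $b^*\mapsto1/s_b$ on the dual algebra is also multiplicative up to positive constants $\delta'_{m,n}$. The same normalization completes the proof of (i).

### 5.2. Two lemmas on finite fields

Let $Q$ be a power of $p$, let $k$ be odd, and put $K=\mathbb F_{Q^{2k}}$. The group $\Lambda=\mathbb F_{Q^2}^\times/\mathbb F_Q^\times$ is cyclic of order $Q+1$. Let $\kappa:K^\times\to\Lambda$ be the surjection induced by the norm. It is trivial on $\mathbb F_p^\times$.

Choose a nontrivial additive character $\psi_0$ of $\mathbb F_{Q^2}$ that is trivial on $\mathbb F_Q$, and put $\psi=\psi_0\circ\mathrm{Tr}_{K/\mathbb F_{Q^2}}$. Identify $x\in K$ with the character $g\mapsto\psi(xg)$ of $(K,+)$.

The first lemma is the uniform cyclotomy of Baumert, Mills and Ward [BMW].

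**Lemma 3.** *For every set partition $\{\Lambda_b\}$ of $\Lambda$, the sets $\{0\}$ and $\kappa^{-1}(\Lambda_b)$ are the character blocks of a supercharacter theory of $(K,+)$.*

*Proof.* Let $\eta$ be a nontrivial character of $\Lambda$. The character $\psi_0$ is trivial on exactly one $\mathbb F_Q$-line, namely $\mathbb F_Q$. Summing line by line gives
$$\sum_{x\in\mathbb F_{Q^2}^\times}\eta(x)\psi_0(x)=(Q-1)-\sum_{\lambda\ne1}\eta(\lambda)=Q.$$
By the Hasse–Davenport theorem [LN, Thm. 5.14], lifting a Gauss sum $\mathfrak g$ to an extension of degree $k$ gives $(-1)^{k-1}\mathfrak g^k$. So $\sum_{x\in K^\times}\eta(\kappa(x))\psi(x)=Q^k$. For $g\ne0$, Fourier inversion on $\Lambda$ now gives
$$\sum_{\kappa(x)=\lambda}\psi(xg)=Q^k\,\delta_{\lambda,\kappa(g)^{-1}}-\frac{Q^k+1}{Q+1}.$$
So the sets $\{0\}$ and $\{g:\kappa(g)^{-1}\in\Lambda_b\}$ serve as superclasses. ∎

The second lemma is a standard type of application of Weil's bound.

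**Lemma 4.** *Fix $Q$ and a finite $\mathbb F_p$-space $D$. For all large $k$, every $\mathbb F_p^\times$-invariant function $f:D\setminus\{0\}\to\Lambda$ equals $\kappa\circ\iota$ for some injective linear map $\iota:D\to K$.*

*Proof.* We extend $\iota$ from a subspace $D'$ to $D'\oplus\mathbb F_pz$. By invariance, it suffices to find $t=\iota(z)\notin\iota(D')$ such that $\kappa(t+\iota y)=f(z+y)$ for all $y\in D'$.

Put $M=|D'|$ and expand these $M$ conditions in characters of $\Lambda$. The number of solutions is $(Q+1)^{-M}$ times a linear combination, with coefficients of modulus one, of the sums
$$\sum_{t\notin\iota(D')}\ \prod_{y\in D'}\eta_y\big(\kappa(t+\iota y)\big).$$
The term with all $\eta_y$ trivial contributes $|K|-M$.

Weil's bound [LN, Thm. 5.41] states that $|\sum_t\eta(h(t))|\le(d-1)\sqrt{|K|}$ if $\eta$ is a multiplicative character of order $r>1$ and the monic polynomial $h$ has $d$ distinct roots and is not an $r$-th power. The $\iota y$ are distinct. Writing the $\eta_y$ as powers of one character of order $Q+1$, we see that every other sum has modulus at most $(M-1)\sqrt{|K|}+M$. So solutions exist once $|K|$ is large in terms of $Q$ and $|D|$. ∎

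### 5.3. Sufficiency

Let $\zeta$ and $\xi$ be the homomorphisms in (i), viewed as positive functions on the basis. For $u\in B_m$, $v\in B_n$ and $N=m+n$, each of
$$P_\zeta(w\mid u,v)=\frac{c^w_{uv}\,\zeta(w)}{\zeta(u)\zeta(v)},\qquad P_\xi(w\mid u,v)=\frac{d^w_{uv}\,\xi(w)}{\xi(u)\xi(v)}$$
is a probability distribution on $B_N$. By (ii), each gives $e_N$ positive probability exactly when $(u,v)=(e_m,e_n)$.

We construct $G_N$ by induction on $N$. Its character group will be an $\mathbb F_p$-space $X_N$, with $\mathbb F_p^\times$-stable blocks $X_b$ and with $X_{e_N}=\{0\}$. Say that a character $y\in Y=X_m\oplus X_n$ of $G_m\times G_n$ has *type* $(u,v)$ if $y\in X_u\times X_v$.

For every $m+n=N$ with $m,n\ge1$, and for each $P\in\{P_\zeta,P_\xi\}$, we construct a weighted induction $I_P$ such that
$$I_P(y)=\sum_wP(w\mid u,v)\,\hat\chi^w\quad\text{for every }y\text{ of type }(u,v).\tag{8}$$

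Suppose first that $B_N=\{e_N\}$, and take $G_N$ trivial. Every product $uv$ is nonzero by (i). So (ii) forces $B_m$ and $B_n$ to be singletons, and the identity map satisfies (8).

Otherwise, choose $Q$ and a set partition of $\Lambda$ into blocks $\Lambda_b$ indexed by $B_N\setminus\{e_N\}$. Let $G_N=(K,+)$ with the supercharacter theory of Lemma 3. Only finitely many spaces $D$ occur below, and they do not depend on $k$. Take $k$ large enough that Lemma 4 applies to all of them.

Fix $m$, $n$ and $P$, and put $\epsilon=P(e_N\mid e_m,e_n)\in(0,1]$. Make the following random choices.

1. Choose an $\mathbb F_p$-space $E$, from at most two possible dimensions, so that $\mathbb E\,|E|^{-1}=\epsilon$. If $\epsilon=1$, this means $E=0$. Put $D=Y\oplus E$.
2. Consider each line of $D$, spanned by $(y,z)$ with $y$ of type $(u,v)$. Choose $w$ with law $P(\cdot\mid u,v)$ conditioned on $w\ne e_N$. Then choose the value of $f$ on this line uniformly in $\Lambda_w$.
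3. Take an embedding that realizes $f$, as in Lemma 4, and multiply it by a uniformly random element of $\ker\kappa$. Call the result $\iota:D\to X_N$.

Condition on $E$ and on the element $w$ chosen for the line through $(y,z)\neq0$. Then $\iota(y,z)$ is uniformly distributed on $X_w$. So its expectation, as a class function, is $\hat\chi^w$.

The subgroup $\iota(E)^\perp\le G_N$ has character group $X_N/\iota(E)$. The injection $Y\to X_N/\iota(E)$ dualizes to a surjection $\iota(E)^\perp\to G_m\times G_n$. The associated Harish-Chandra induction $I_\iota$ sends $y$ to the sum of the characters $\iota(y,z)$ over $z\in E$. Define
$$I_P=\mathbb E\big[\,|E|^{-1}I_\iota\,\big].$$
The probability space is finite, so $I_P$ is a weighted induction.

If $y\ne0$, the conditioning in step 2 has no effect, and (8) follows. If $y=0$, the term $z=0$ contributes $\epsilon\mathbf 1$. The other terms have total weight $1-\epsilon$ and follow the conditioned law. So (8) holds again, and the induction is complete.

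Averaging (8) over $y\in X_u\times X_v$ gives
$$I_{P_\zeta}\big(\zeta(u)\hat\chi^u\otimes\zeta(v)\hat\chi^v\big)=\sum_wc_{uv}^w\,\zeta(w)\hat\chi^w.$$
For the adjoint of $I_{P_\xi}$, formula (8) gives $\langle I_{P_\xi}^*\chi^w,y\rangle=P_\xi(w\mid u,v)$ for every $y$ of type $(u,v)$. Therefore
$$I_{P_\xi}^*\Big(\frac{\chi^w}{\xi(w)}\Big)=\sum_{u,v}d_{uv}^w\,\frac{\chi^u}{\xi(u)}\otimes\frac{\chi^v}{\xi(v)}.$$
This is a weighted realization with $t_b=\zeta(b)/\chi^b(1)$ and $s_b=1/\xi(b)$.

**The case of FQSym.** Take $\zeta=\xi=1/n!$ in degree $n$, and take $e_n=F_{12\cdots n}$. The weighted restriction $R=\binom Nm I_{P_\xi}^*$ satisfies
$$R\chi^w=\chi^{w_{\le m}}\otimes\chi^{w_{>m}},\qquad R^*(\hat\chi^u\otimes\hat\chi^v)=\sum_{w_{\le m}=u,\ w_{>m}=v}\hat\chi^w.$$
A permutation $w$ lies in $\mathrm{Sh}(u,v)$ exactly when $w^{-1}$ deconcatenates to $(u^{-1},v^{-1})$. So $\star^{-1}R^*(\star\otimes\star)$ is the shifted shuffle product.

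For $N\ge2$, choose $Q>2\cdot N!$. Assign the at most two self-inverse elements of $\Lambda$ to the longest permutation. There are at least $N!$ remaining pairs $\{\lambda,\lambda^{-1}\}$. Distribute them so that every $\Lambda_w$ is nonempty and $\Lambda_{w^{-1}}=\Lambda_w^{-1}$.

Since $k$ is odd, $Q^k\equiv-1\pmod{Q+1}$. So the additive involution $x\mapsto x^{Q^k}$ of $X_N$ maps $X_w$ to $X_{w^{-1}}$. Its dual is the required automorphism $\tau$ of $G_N$. ∎

### 5.4. Examples

Conditions (i) and (ii) are invariant under graded duality.

They hold for every Hopf subalgebra of FQSym whose basis consists of the sums of the $F_w$ over the blocks of partitions of the $S_n$, provided the identity permutation is a block by itself. Indeed, $\zeta$ and $e_n$ are inherited from FQSym, and $\xi$ is given by the coefficients of the group-like series $\exp(F_1)$. This covers NSym with the ribbon basis, the Loday–Ronco algebra of binary trees and the Poirier–Reutenauer algebra of tableaux. It also covers their duals, including QSym with the fundamental basis.

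The conditions also hold for WQSym with its monomial basis. Take $e_n=M_{12\cdots n}$, obtain $\xi$ from $\exp(M_1)$, and let $\zeta$ be evaluation at $x_i=2^{-i}$.
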